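\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\Ci}{C^\infty}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pol}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\cs}{\textup{C}$^*$}
\newcommand{\Dh}{\hat\Delta}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\coef}[1]{\langle#1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

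\title{Quantization of Compact Poisson-Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I consider strict deformation quantizations of a compact Poisson-Lie group that leave the comultiplication unchanged. I show that every compact connected Poisson-Lie group has such a quantization that is flabby, meaning that it is defined on all smooth functions. The involution and the Haar integral are unchanged as well.

Rieffel asked how often preserving the comultiplication is incompatible with preserving the symplectic leaves. I answer this for simple groups: both can be preserved if and only if the $r$-matrix comes from a maximal torus. The obstruction applies to arbitrary quantizations, and an example shows that this criterion fails for some groups that are not simple.

In an appendix, I deduce the classification of compact Poisson-Lie groups from the simple case.
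\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A Poisson-Lie group is the classical limit of a quantum group. For a compact group, $G$, the representations of the quantum group have the same dimensions as those of $G$, so the two function algebras are isomorphic as coalgebras. It is therefore reasonable to look for a quantization that changes the product of functions and keeps the comultiplication,
\[
(\Delta f)(x,y)=f(xy) .
\]
With formal power series, this was done on $\Ci(G)$ by Bonneau, Flato, Gerstenhaber, and Pinczon \cite{bfgp}.

Less is known when Planck's constant is a number and the algebras have \cs-norms. Sheu \cite{she1} proved that quantum $\SU(2)$ is a strict deformation quantization, Nagy \cite{nag} treated $\SU(n)$, and Neshveyev and Tuset \cite{n-t1} treated all simply connected semisimple groups with the standard Poisson structure. However, a product of representative functions need not extend to smooth functions. In his list of problems, Rieffel \cite{rie2} calls a quantization \emph{flabby} if it includes all compactly supported smooth functions. He asks when flabby quantizations exist (Question~10) and points out that these quantizations of $\SU(n)$ are not flabby.

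Rieffel also discusses quantizations that restrict to every symplectic leaf. Sheu \cite{she2,she3} showed that for the classical simple groups, a quantization by the standard quantum group cannot preserve both the leaves and the comultiplication. On the other hand, Rieffel's deformations along a maximal torus \cite{rie1} preserve both and are flabby. After contrasting these cases, he asks how common Sheu's phenomenon is \cite[Example~17]{rie2}.

From these examples, one might expect flabbiness and leaf preservation to fail together. I will show that they behave very differently.

There is no obstruction to flabbiness. Every compact connected Poisson-Lie group has a flabby quantization with the classical comultiplication, involution, and Haar integral (Theorem~\ref{Flabby}). To my knowledge, this is new even for $\SU(2)$.

Leaf preservation is usually obstructed. For a simple group of any type, with any multiplicative Poisson structure, the leaves and the comultiplication can both be preserved only for Rieffel's toral structures (Corollary~\ref{Simple}). This does not assume that the quantization is given by any known quantum group. For groups that are not simple, Theorem~\ref{Obstruction} decides everything except for rank~$1$ factors that are twisted together with the rest of the group. I do not classify that remaining case, but I show by example that the obstruction can disappear there.

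\subsection{Background}
Throughout, $G$ is a compact connected Lie group with Lie algebra $\g$. I call $G$ simple if $\g$ is.

Choose a maximal torus $T$, a set of positive roots, and an invariant inner product. Weights are always weights of $T$, regarded as real linear functions on $i\tor$. For a root $\beta$, define $h_\beta\in i\tor$ by $\nu(h_\beta)=(\nu,\beta)$, and let $d_\beta:=(\beta,\beta)/2$ and $H_\beta:=h_\beta/d_\beta$. For $\beta>0$, choose root vectors $E_\beta$ and $F_\beta=E_\beta^*$ with $[E_\beta,F_\beta]=H_\beta$. The irreducible unitary representation with highest weight $\lambda$ is $V_\lambda$, and its conjugate is $V_{\bar\lambda}$.

\begin{definition}
$\Pol=\Pol(G)$ is the space of \emph{representative functions}, that is, the span of the matrix coefficients of the $V_\lambda$. Its linear dual is the algebra
\[
\M:=\prod_\lambda \End V_\lambda ,
\]
and I write the pairing as $f(x)$. Both $G$ and $\g_\co$ are contained in $\M$. The transpose of pointwise multiplication is $\Dh_0$, so $\Dh_0x=x\otimes x$ for $x\in G$.
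\end{definition}

For a suitable choice of $T$ and positive roots, any multiplicative Poisson bracket on $G$ is given by
\begin{gather}
\{f,g\}(x)=(f\otimes g)\bigl([r,\Dh_0x]\bigr), \label{bracket}\\
r = i\sum_{\beta>0} a_\beta d_\beta\, E_\beta\wedge F_\beta + b . \label{r}
\end{gather}
Here $b\in\Wedge^2\tor$, and $a_\beta\in\R$ depends only upon the simple factor containing $\beta$. For simple groups this is due to Levendorskii and Soibelman \cite{l-s}, and the general case is Theorem~\ref{Classification}. I call the Poisson structure \emph{toral} if every $a_\beta$ is $0$.

Define
\[
b_\beta:=(\beta\otimes\id)(b)\in i\tor, \qquad z_\beta:=a_\beta h_\beta+ib_\beta,
\]
so that $z_\beta^*=a_\beta h_\beta-ib_\beta$. The tensor $r$ is $T$-invariant, and for a simple root $\alpha$,
\begin{equation}
\label{cobracket}
i[r,\Dh_0E_\alpha]=E_\alpha\wedge z_\alpha,\qquad i[r,\Dh_0F_\alpha]=F_\alpha\wedge z_\alpha^* .
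\end{equation}

\begin{definition}
For a simple root $\alpha$, $K_\alpha\subseteq G$ is the corresponding copy of $\SU(2)$ or $\mathrm{SO}(3)$, and $L_\alpha:=TK_\alpha$. The matrix entries on $\SU(2)$ are denoted $g_{ij}$.
\end{definition}

I need three facts about symplectic leaves. The first two follow from the $T$-invariance of $r$ and \eqref{cobracket}, since a closed Poisson-Lie subgroup is a union of leaves. The third also uses the description of the leaves of $\SU(2)$; see \cite{l-w} or \cite[\S1]{n-t1}.
\begin{enumerate}
\item[(L1)] Each point of $T$ is a leaf.
\item[(L2)] $L_\alpha$ is a union of leaves.
\item[(L3)] If $b_\alpha=0$, then $K_\alpha$ is a union of leaves, and $g_{12}/g_{21}$ is constant on each leaf in $K_\alpha\smallsetminus T$.
\end{enumerate}

\subsection{Strict deformation quantization}
The following are Definitions 1, 2, and 11 of \cite{rie2}, specialized to a compact manifold.

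\begin{definition}
A \emph{strict deformation quantization} of $G$ consists of a dense ${}^*$-subalgebra $\A\subset C(G)$, closed under the Poisson bracket, a closed set $I\subseteq\R$ with $0$ as a nonisolated point, and for each $\hbar\in I$ a product $\times_\hbar$, an involution, and a \cs-norm $\norm{\,\cdot\,}_\hbar$ on $\A$, such that:
\begin{enumerate}
\item At $\hbar=0$, these are the operations and norm of $C(G)$.
\item The completions $A_\hbar$ form a continuous field over $I$, in which the elements of $\A$ are continuous sections.
\item For $f,g\in\A$,
\[
\lim_{\hbar\to0}\bigl\|\hbar^{-1}(f\times_\hbar g-g\times_\hbar f)-i\{f,g\}\bigr\|_\hbar=0 .
\]
\end{enumerate}
It is \emph{flabby} if $\Ci(G)\subseteq\A$. It is \emph{leaf-preserving} if, for every symplectic leaf, the elements of $\A$ vanishing on that leaf form a ${}^*$-ideal for every $\hbar$, and their common zero set is the closure of the leaf.
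\end{definition}

Condition (2) implies that $\norm{f}_\hbar\to\norm{f}_0$ and $\norm{f\times_\hbar g-fg}_\hbar\to0$.

\begin{definition}
\label{Preserves}
A strict deformation quantization \emph{preserves the comultiplication} if, for every $\hbar$, $\Pol$ is a subalgebra of $(\A,\times_\hbar)$ with unit $1$, and $\Delta:\Pol\to\Pol\otimes\Pol$ is a homomorphism for $\times_\hbar$.
\end{definition}

\begin{remark}
I have made this definition weak in order to make the obstruction strong. The quantizations constructed below satisfy considerably more.
\end{remark}

\subsection{Other notation}
The wedge product is $X\wedge Y=X\otimes Y-Y\otimes X$. The trace norm of a matrix is $\norm{X}_{\mathrm{tr}}$. If $f(x)=\sum_\lambda\Tr(X_\lambda x_\lambda)$, then
\[
\norm{f}_{(k)}:=\sum_\lambda(1+\abs\lambda)^k\,\norm{X_\lambda}_{\mathrm{tr}} .
\]
For $k=0$ this is the norm of the Fourier algebra. The completion of $\Pol$ in all of these norms is the Fr\'echet space $\Ci(G)$. Complex conjugation, $f\mapsto\bar f$, preserves each of them.

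\subsection{Outline}
Section~\ref{Flabby section} constructs the flabby quantization. The product is the familiar one, and the work lies in choosing the involution and norm so that they extend to smooth functions, with estimates uniform in $\hbar$.

Section~\ref{Leaves section} derives the obstruction. Associativity determines certain Clebsch-Gordan coefficients from a single number, and the leaves then impose an identity that fails at order $\hbar^2$.

Section~\ref{Examples} contains three examples: $\SU(2)$, flag manifolds, and a Poisson structure on $\SU(2)\times S^1$ that escapes the obstruction.

Appendix~\ref{Appendix} shows that \eqref{r} covers every compact connected Poisson-Lie group.

\section{Flabby quantization}
\label{Flabby section}
\subsection{Quantum groups}
Fix $\hbar\in\R$. For each simple root, let $q_\alpha:=e^{\hbar a_\alpha d_\alpha}$.

\begin{definition}
An \emph{$\hbar$-module} is a finite dimensional unitary representation of $T$, with an operator $E_\alpha$ of weight $\alpha$ for each simple root, such that these and $F_\alpha:=E_\alpha^*$ satisfy the quantum Serre relations and
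\begin{equation}
\label{relation}
[E_\alpha,F_\beta]=\delta_{\alpha\beta}\,\frac{q_\alpha^{H_\alpha}-q_\alpha^{-H_\alpha}}{q_\alpha-q_\alpha^{-1}} .
\end{equation}
The fraction means $H_\alpha$ if $q_\alpha=1$.
\end{definition}

Let $U_\hbar$ be the ${}^*$-algebra generated by these operators, $\tor_\co$, and $\exp\tor_\co$. It is a Hopf ${}^*$-algebra, with the classical coproduct on $\tor_\co$ and $\exp\tor_\co$, and
\begin{equation}
\label{coproduct}
\Dh_\hbar E_\alpha=E_\alpha\otimes e^{\hbar z_\alpha/2}+e^{-\hbar z_\alpha/2}\otimes E_\alpha .
\end{equation}
This is the Drinfeld-Jimbo coproduct, conjugated by the unitary $e^{i\hbar b/2}$. Because $\alpha(b_\alpha)=0$, the antipode satisfies
\[
S(E_\alpha)=-q_\alpha E_\alpha,\qquad S(F_\alpha)=-q_\alpha^{-1}F_\alpha .
\]

I will use the following standard results; see \cite{k-s,l-s,n-t2}.
\begin{enumerate}
\item[(Q1)] The irreducible $\hbar$-modules $V_\lambda^\hbar$ are indexed by the dominant weights. Each is generated by the $F_\alpha$ from a highest weight vector and has the same weight multiplicities as $V_\lambda=V_\lambda^0$. In particular, tensor products decompose with the classical multiplicities.
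\item[(Q2)] The matrix coefficients of $\hbar$-modules form the Hopf ${}^*$-algebra of a compact quantum group, with
\[
(f\times_\hbar g)(x)=(f\otimes g)(\Dh_\hbar x),\qquad f^\sharp(x)=\overline{f(S(x)^*)} .
\]
The matrix of coefficients of an $\hbar$-module is unitary. The Haar state is faithful on this algebra, and the coefficients of inequivalent irreducible modules are orthogonal.
\item[(Q3)] This quantum group is coamenable: the maximal \cs-norm, $\norm{\,\cdot\,}_{\max}$, equals the norm in the GNS representation of the Haar state.
\end{enumerate}
The last follows from (Q1) by Banica's theorem \cite[\S6]{ban} that coamenability depends only upon the fusion rules and the dimensions of the representations.

\subsection{The involution: motivation}
Choosing unitaries $V_\lambda^\hbar\cong V_\lambda$ identifies this Hopf algebra with $\Pol$ as a coalgebra. This is the approach of \cite{n-t1}. We shall see that the resulting product extends to $\Ci(G)$.

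The difficulty is the involution. For $\SU(2)$,
\[
g_{12}^\sharp=-q^{-1}g_{21},\qquad g_{21}^\sharp=-q\,g_{12} .
\]
On $n$'th powers, the factors are $q^{-n}$ and $q^n$. One of these grows exponentially, so $\sharp$ does not preserve rapid decay of Fourier coefficients.

The factor can be removed by rescaling $g_{12}$ by $q^{1/2}$ and $g_{21}$ by $q^{-1/2}$. This is an automorphism of both the product and the coproduct, but it changes the \cs-norm exponentially, so it might seem only to move the problem. In fact, the rescaling lies halfway between the identity and the one that turns $\sharp$ into complex conjugation. The norm is under control at both of those ends, and interpolation will control it in the middle.

\subsection{The involution: construction}
Each $V_\lambda$ has an antiunitary $G$-map $j:V_\lambda\to V_{\bar\lambda}$, unique up to a phase. Define an antilinear automorphism of $\M$ by $\bar x_{\bar\lambda}:=jx_\lambda j^{-1}$. This fixes $G$, so
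\begin{equation}
\label{conjugate}
\bar f(x)=\overline{f(\bar x)}
\end{equation}
for $f\in\Pol$, and $\bar X=-X^*$ for $X\in\g_\co$.

\begin{lem}
\label{Identify}
There exist $T$-equivariant unitaries $V^\hbar_\lambda\cong V_\lambda$, equal to the identity at $\hbar=0$, such that $E_\alpha\in U_\hbar$ acts on each $V_\lambda$ continuously in $\hbar$, and its image in $\M$ satisfies $\bar E_\alpha=-F_\alpha$.
\end{lem}
\begin{proof}
Let $v\in V_\lambda^\hbar$ be a unit highest weight vector. The inner products of the vectors $F_{\alpha_1}\dotsm F_{\alpha_n}v$ can be computed from \eqref{relation}, so they are continuous in $\hbar$. A set of these vectors that is a basis for one $\hbar$ remains independent nearby, and by (Q1) it remains a basis. This makes $V_\lambda^\hbar$ a Hermitian vector bundle over $\R$, on which $T$ and the $E_\alpha$ act continuously.

The conjugate Hilbert space of $V_\lambda^\hbar$, with $-F_\alpha$ in the role of $E_\alpha$, is an irreducible $\hbar$-module with the opposite weights. Hence there is an antiunitary $j_\hbar:V_\lambda^\hbar\to V^\hbar_{\bar\lambda}$ that commutes with $T$ and satisfies $j_\hbar E_\alpha=-F_\alpha j_\hbar$. By Schur's lemma, these maps form a circle bundle over $\R$, so we can choose $j_\hbar$ continuously, with $j_0=j$.

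We need trivializations in which $j_\hbar$ is constant. If $\lambda\neq\bar\lambda$, trivialize one of the two bundles $T$-equivariantly and transport this by $j_\hbar$. If $\lambda=\bar\lambda$, then $j_\hbar^2=\pm1$, with a constant sign. In that case $T$, the unit scalars, and $j_\hbar$ define a fiberwise isometric action of one compact group on the underlying real bundle. An equivariant Euclidean vector bundle over $\R$ is equivariantly isometric to the product of $\R$ with its fiber at $0$.
\end{proof}

Fix these identifications. Now $\times_\hbar$ and $\sharp$ are operations on $\Pol$, with comultiplication $\Delta$ and unit $1$. The Haar state picks out the trivial representation, so it is the Haar integral of $G$.

\begin{definition}
Let $\kappa:=\exp\bigl(\frac\hbar2\sum_{\beta>0}a_\beta h_\beta\bigr)$. For $s\in\co$ and $f\in\Pol$,
\[
(\theta_sf)(x):=f(\kappa^sx\kappa^{-s}),\qquad \norm f_\hbar:=\norm{\theta_{1/2}f}_{\max} .
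\]
\end{definition}

Since $\kappa^s$ is group-like, $\theta_s$ is an automorphism of $\times_\hbar$ and of $\Delta$, and it preserves the Haar integral.

\begin{remark}
This is the analytic continuation of the scaling group. The next lemma is a form of the well known polar decomposition of the antipode; see \cite{n-t2}.
\end{remark}

\begin{lem}
\label{Involution}
For $f\in\Pol$,
\[
f^\sharp=\theta_1\bar f,\qquad \overline{\theta_sf}=\theta_{-\bar s}\bar f .
\]
Consequently, $\theta_{it}$ commutes with $\sharp$ for $t\in\R$, and $(\theta_{1/2}f)^\sharp=\theta_{1/2}\bar f$.
\end{lem}
\begin{proof}
The second identity follows from \eqref{conjugate}, because $\overline{\kappa^{-\bar s}}=\kappa^s$.

For the first, note that $\kappa E_\alpha\kappa^{-1}=q_\alpha E_\alpha$. With Lemma~\ref{Identify}, this shows that
\[
S(x)^*=\kappa^{-1}\bar x\kappa
\]
when $x$ is $E_\alpha$, $F_\alpha$, or an element of $\tor_\co$ or $\exp\tor_\co$. Both sides are antilinear and multiplicative, so this holds on $U_\hbar$. Therefore $f^\sharp=\overline{\theta_{-1}f}=\theta_1\bar f$.
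\end{proof}

So, $\theta_{1/2}$ is an isomorphism from $(\Pol,\times_\hbar)$ with complex conjugation to $(\Pol,\times_\hbar)$ with $\sharp$. The former is thus also the Hopf ${}^*$-algebra of a coamenable compact quantum group, and $\norm{\,\cdot\,}_\hbar$ is its maximal \cs-norm.

\subsection{Estimates}
\begin{definition}
If $Y$ is an $\hbar$-module and $X\in\End Y$, then $\coef X\in\Pol$ is the functional $x\mapsto\Tr_Y(Xx)$ on $U_\hbar$.
\end{definition}

By the definition of the product,
\begin{equation}
\label{coefficients}
\coef X\times_\hbar\coef{X'}=\coef{X\otimes X'},\qquad \norm{\coef X}_{(0)}\leq\norm X_{\mathrm{tr}} .
\end{equation}
For the inequality, decompose $Y$ orthogonally into irreducible modules. Only the diagonal blocks of $X$ contribute, and the sum of their trace norms is at most $\norm X_{\mathrm{tr}}$.

\begin{lem}
\label{Bounds}
For all $f,g\in\Pol$, $k\geq0$, and $\hbar\in\R$,
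\[
\norm{f\times_\hbar g}_{(k)}\leq\norm f_{(k)}\norm g_{(k)},\qquad \norm f_\hbar\leq\norm f_{(0)} .
\]
\end{lem}
\begin{proof}
If $V_\nu$ occurs in $V_\lambda\otimes V_\mu$, then $\abs\nu\leq\abs\lambda+\abs\mu$, so
\begin{equation}
\label{weights}
1+\abs\nu\leq(1+\abs\lambda)(1+\abs\mu) .
\end{equation}
Together with \eqref{coefficients}, this proves the first inequality.

Unitarity in (Q2) gives $\norm f_{\max}\leq\norm f_{(0)}$. By Lemma~\ref{Involution}, $\theta_{it}$ is isometric for $\norm{\,\cdot\,}_{\max}$, and $\theta_1f=(\bar f)^\sharp$. Hence, for $t\in\R$,
\[
\norm{\theta_{it}f}_{\max}\leq\norm f_{(0)},\qquad
\norm{\theta_{1+it}f}_{\max}=\norm{\bar f}_{\max}\leq\norm f_{(0)} .
\]
The function $s\mapsto\theta_sf$ is holomorphic and bounded on the strip $0\leq\operatorname{Re}s\leq1$, with values in a finite dimensional space. The three lines theorem gives the same bound at $s=\frac12$.
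\end{proof}

For $\hbar\neq0$, write $C_\hbar(f,g):=\hbar^{-1}(f\times_\hbar g-g\times_\hbar f)$. The next lemma is essentially in \cite[\S5]{n-t1} for the standard Poisson structure.

\begin{lem}
\label{Limit}
For $f,g\in\Pol$, the product $f\times_\hbar g$ is a continuous function of $\hbar$ with values in a finite dimensional space, and $C_\hbar(f,g)\to i\{f,g\}$ as $\hbar\to0$.
\end{lem}
\begin{proof}
Let $f$ and $g$ be coefficients of $V_\lambda$ and $V_\mu$. The products and the bracket are functionals on $\bigoplus_\nu\End V_\nu$, where $\nu$ runs over the constituents of $V_\lambda\otimes V_\mu$. For any given $\hbar$, this algebra has a basis of words in the $E_\alpha$, the $F_\alpha$, and $\tor_\co$. The same words form a continuously varying basis for nearby $\hbar$. It is therefore enough to check both claims after evaluating on a word, $w$.

Continuity is then clear from \eqref{coproduct}. For the limit, we need
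\[
\hbar^{-1}\bigl(\Dh_\hbar w-\Dh_\hbar^{\mathrm{op}}w\bigr)\to i[r,\Dh_0w]
\]
on $V_\lambda\otimes V_\mu$. For a generator, this follows by comparing \eqref{coproduct} and its adjoint with \eqref{cobracket}. It passes to products because $\Dh_\hbar$ and $\Dh_\hbar^{\mathrm{op}}$ are homomorphisms with the common limit $\Dh_0$.
\end{proof}

To take this limit for smooth functions, we need a bound that is uniform in the representations.

\begin{lem}
\label{Commutator}
There is a constant $c$ such that for $0<\abs\hbar\leq1$, $k\geq 0$, and $f,g\in\Pol$,
\[
\norm{C_\hbar(f,g)}_{(k)}\leq c\,\norm f_{(k+1)}\norm g_{(k+1)} .
\]
\end{lem}
\begin{proof}
The dominant cone is a finite union of rational simplicial cones. Hence there are a finite set of dominant weights and a constant $c_1$ such that each dominant $\lambda$ is a sum of at most $c_1(1+\abs\lambda)$ elements of that set. Let $V$ be the direct sum of the corresponding irreducible $\hbar$-modules. Then $V^\hbar_\lambda$ embeds isometrically in $V^{\otimes n}$ for some $n\leq c_1(1+\abs\lambda)$.

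I claim that if $Z\in\End V^{\otimes l}$ and $\sigma$ is the flip of two adjacent factors, then
\begin{equation}
\label{flip}
\norm{\coef Z-\coef{\sigma Z\sigma}}_{(0)}\leq c_2\abs\hbar\,\norm Z_{\mathrm{tr}} ,
\end{equation}
where $c_2$ is independent of $l$ and of the position of the flip.

Expand $Z$ in matrix units $e\otimes e'$ on the two flipped factors. The coefficient $Z_{ee'}$ is an operator on the remaining factors, with $\norm{Z_{ee'}}_{\mathrm{tr}}\leq\norm Z_{\mathrm{tr}}$. Let $Y$ be the sum of the distinct irreducible constituents of $V\otimes V$. By Lemma~\ref{Limit}, applied to finitely many pairs of functions,
\[
\coef e\times_\hbar\coef{e'}-\coef{e'}\times_\hbar\coef e=\coef{D_{ee'}}
\]
for some $D_{ee'}\in\End Y$ with $\norm{D_{ee'}}_{\mathrm{tr}}\leq c_3\abs\hbar$. By associativity,
\[
\coef Z-\coef{\sigma Z\sigma}=\sum_{e,e'}\coef{Z_{ee'}\otimes D_{ee'}} ,
\]
where $Y$ is inserted in place of the two flipped factors. (It suffices to check this when $Z$ is a tensor product of matrix units.) Now \eqref{coefficients} gives \eqref{flip} with $c_2=c_3(\dim V)^4$.

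Let $f$ and $g$ be coefficients of $V_\lambda$ and $V_\mu$. Using the embeddings, write $f=\coef X$ and $g=\coef{X'}$, where $X\in\End V^{\otimes n}$ and $X'\in\End V^{\otimes m}$ have trace norms $\norm f_{(0)}$ and $\norm g_{(0)}$. It takes $nm$ adjacent flips to turn $X\otimes X'$ into $X'\otimes X$, and each preserves the trace norm. Therefore
\[
\norm{C_\hbar(f,g)}_{(0)}\leq c_2nm\norm f_{(0)}\norm g_{(0)}\leq c_1^2c_2\norm f_{(1)}\norm g_{(1)} .
\]
The general case follows from \eqref{weights} by summing over $\lambda$ and $\mu$.
\end{proof}

\subsection{Quantization}
\begin{thm}
\label{Flabby}
Every compact connected Poisson-Lie group has a flabby strict deformation quantization, with $\A=\Ci(G)$ and $I=\R$, that preserves the comultiplication. Moreover, for every $\hbar$:
\begin{enumerate}
\item $(\Ci(G),\times_\hbar)$ is a Fr\'echet ${}^*$-algebra whose involution is complex conjugation.
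\item $\Delta:\Ci(G)\to\Ci(G)\mathbin{\hat\otimes}\Ci(G)$ is a ${}^*$-homomorphism, and it makes $A_\hbar$ a compact quantum group whose Haar state is the Haar integral of $G$.
\item Evaluation at any point of $T$ is a ${}^*$-homomorphism.
\end{enumerate}
As $\hbar\to0$, $C_\hbar(f,g)\to i\{f,g\}$ in the topology of $\Ci(G)$.
\end{thm}
\begin{proof}
By Lemma~\ref{Bounds}, $\times_\hbar$ extends to a jointly continuous product on $\Ci(G)$, and $\norm{\,\cdot\,}_\hbar$ extends to a continuous \cs-seminorm. Properties (1)--(3) hold on $\Pol$, the last because the elements of $T$ are group-like, and they extend by continuity.

To see that the seminorm is a norm, suppose that $\norm f_\hbar=0$, and let $f_\lambda$ be a Fourier component of $f$. The Haar integral is a state, so by orthogonality
\[
0=\int_G\bar f_\lambda\times_\hbar f=\int_G\bar f_\lambda\times_\hbar f_\lambda .
\]
Faithfulness on $\Pol$ gives $f_\lambda=0$ for every $\lambda$.

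Next, I show that $\hbar\mapsto\norm f_\hbar$ is continuous for $f\in\Pol$. This is the familiar comparison of maximal and reduced norms, as in \cite{bla,nag}. By (Q3),
\[
\norm f_\hbar^2=\sup_{0\neq g\in\Pol}\frac{\int_G\bar g\times_\hbar\bar f\times_\hbar f\times_\hbar g}{\int_G\bar g\times_\hbar g} .
\]
Each quotient is continuous by Lemma~\ref{Limit}, so the norm is lower semicontinuous. If $\hbar_n\to\hbar$, then the limit of $\norm{\,\cdot\,}_{\hbar_n}$ along any free ultrafilter is a \cs-seminorm for $\times_\hbar$, by Lemmas~\ref{Bounds} and~\ref{Limit}. It is therefore bounded by the maximal norm $\norm{\,\cdot\,}_\hbar$. This proves upper semicontinuity.

The bounds in Lemma~\ref{Bounds} do not depend on $\hbar$. By density, $(\hbar,f)\mapsto\norm f_\hbar$ and $(\hbar,f,g)\mapsto f\times_\hbar g$ are jointly continuous for smooth functions. Thus any ${}^*$-polynomial in the constant sections has a continuous norm, and these sections generate a continuous field of \cs-algebras \cite[\S10.3]{dix}.

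Finally, by Lemma~\ref{Commutator}, the bilinear maps $C_\hbar$ are equicontinuous on $\Ci(G)$ for $0<\abs\hbar\leq1$. They converge on the dense subspace $\Pol$ to the continuous map $i\{\,\cdot\,,\,\cdot\,\}$, so they converge to it everywhere. Since $\norm{\,\cdot\,}_\hbar\leq\norm{\,\cdot\,}_{(0)}$, this gives the required limit in the \cs-norms.
\end{proof}

\section{Symplectic leaves}
\label{Leaves section}
In this section, $\times_\hbar$ is no longer the product constructed above. For the next three lemmas, suppose that we are given \emph{any} leaf-preserving strict deformation quantization that preserves the comultiplication. Limits are taken as $\hbar\to0$ in $I$. The involution will play no role.

\subsection{Tensor products}
\begin{definition}
If $V$ and $W$ are representations of $G$ with matrix coefficients $u_{ij}$ and $u'_{kl}$, then $V\boxtimes W$ is the vector space $V\otimes W$ with the matrix coefficients $u_{ij}\times_\hbar u'_{kl}$.
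\end{definition}

\begin{lem}
\label{Tensor}
$V\boxtimes W$ is a representation of $G$. It equals $V\otimes W$ on $T$ and is isomorphic to $V\otimes W$. For $f,g\in\Pol$, the limits
\[
f\times_\hbar g\to fg,\qquad \hbar^{-1}(f\times_\hbar g-g\times_\hbar f)\to i\{f,g\}
\]
hold within a finite dimensional subspace of $\Pol$.
\end{lem}
\begin{proof}
By (L1), the functions vanishing at a point of $T$ form an ideal. Since $1$ is the unit, evaluation at that point is multiplicative. So, the matrix of $V\boxtimes W$ agrees with that of $V\otimes W$ on $T$, and in particular at the identity. It is a representation because $\Delta$ is a homomorphism. Representations with the same character on $T$ are isomorphic.

It follows that $f\times_\hbar g$ stays in a finite dimensional space independent of $\hbar$. On such a space, $\norm{\,\cdot\,}_\hbar$ converges to the supremum norm uniformly on bounded sets, so the limits follow from the definition of a quantization.
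\end{proof}

The operation $\boxtimes$ is associative, and the tensor product of two intertwiners is an intertwiner for it.

If a closed subgroup $L$ is a union of leaves, then the kernel of $\Pol(G)\to\Pol(L)$ is an intersection of ideals. Hence $\times_\hbar$ descends to $\Pol(L)$, and $\boxtimes$ is defined for representations of $L$, compatibly with restriction. This applies to $L_\alpha$, and to $K_\alpha$ when $b_\alpha=0$. Lemma~\ref{Tensor} holds for these subgroups too.

\begin{definition}
If $V$ and $W$ are irreducible, then the sum of their highest weights is the highest weight of exactly one constituent of $V\boxtimes W$. The \emph{top projection} is the equivariant idempotent onto that constituent.
\end{definition}

\begin{lem}
\label{Top}
Let $V$ be irreducible, with a weight basis $v_0,v_1,\dots$ beginning with the highest weight vector, and with matrix coefficients $u_{ij}$. Let $P$ be the top projection of $V\boxtimes V$, and suppose that the weight of $v_i\otimes v_j$ has multiplicity $1$ in its image. Then $u_{i0}\times_\hbar u_{j0}$ and $u_{0i}\times_\hbar u_{0j}$ are multiples of nonzero functions $\phi$ and $\phi'$ that depend only on that weight, and
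\[
(u_{i0}\times_\hbar u_{j0})\,(u_{0i}\times_\hbar u_{0j})=P_{ij}\,\phi\phi' ,
\]
where $P_{ij}$ is the diagonal entry of $P$ at $v_i\otimes v_j$ and the outer products are pointwise.
\end{lem}
\begin{proof}
Let $Y$ be a fixed copy of the top constituent. Let $w_0\in Y$ be a highest weight vector and $w$ a vector of the given weight. Write $P=\iota\pi$, with intertwiners $\iota:Y\to V\boxtimes V$ and $\pi:V\boxtimes V\to Y$ such that $\pi\iota=\id$ and $\iota w_0=v_0\otimes v_0$.

Let $\phi$ be the matrix coefficient of $Y$ from $w_0$ to $w$, and $\phi'$ the one from $w$ to $w_0$. If $c$ is the component of $\iota w$ along $v_i\otimes v_j$, and $\pi(v_i\otimes v_j)=c'w$, then the two products are $c\phi$ and $c'\phi'$, while $P_{ij}=cc'$.
\end{proof}

\subsection{Clebsch-Gordan coefficients}
Fix a simple root $\alpha$. For a weight with $\lambda(H_\alpha)\geq0$, let $U_\lambda$ be the irreducible representation of $L_\alpha$ with that highest weight. It has a highest weight vector $v_\lambda$ and, if $\lambda(H_\alpha)>0$, a vector $v_\lambda'$ of weight $\lambda-\alpha$.

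\begin{definition}
If $\lambda(H_\alpha)$ and $\mu(H_\alpha)$ are positive, then $p_\alpha(\lambda,\mu)$ is the diagonal entry at $v'_\lambda\otimes v_\mu$ of the top projection of $U_\lambda\boxtimes U_\mu$.
\end{definition}

The projection has rank $1$ on this weight space, so its diagonal entry at $v_\lambda\otimes v_\mu'$ is $1-p_\alpha(\lambda,\mu)$.

\begin{lem}
\label{CG}
$p_\alpha(\lambda,\mu)$ depends only upon $\hbar$ and the integers $N=\lambda(H_\alpha)$ and $n=\mu(H_\alpha)$. There are complex numbers
\[
t_\alpha=a_\alpha d_\alpha\hbar+o(\hbar)
\]
such that for fixed $N$ and $n$ and sufficiently small $\hbar$,
\begin{equation}
\label{p}
\begin{aligned}
p_\alpha(N,n)&=e^{nt_\alpha}\frac{\sinh Nt_\alpha}{\sinh (N+n)t_\alpha},\\
1-p_\alpha(n,N)&=e^{-nt_\alpha}\frac{\sinh Nt_\alpha}{\sinh (N+n)t_\alpha} .
\end{aligned}
\end{equation}
When $t_\alpha=0$, the fraction means $N/(N+n)$.
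\end{lem}
\begin{proof}
Write $p=p_\alpha$. The top projection of $U_\lambda\boxtimes U_\mu\boxtimes U_\nu$ factors through both $U_{\lambda+\mu}\boxtimes U_\nu$ and $U_\lambda\boxtimes U_{\mu+\nu}$. Computing its diagonal entries at $v'_\lambda\otimes v_\mu\otimes v_\nu$ and $v_\lambda\otimes v_\mu\otimes v'_\nu$ in these two ways gives
\begin{align}
p(\lambda,\mu+\nu)&=p(\lambda,\mu)\,p(\lambda+\mu,\nu), \label{first}\\
1-p(\lambda+\mu,\nu)&=[1-p(\mu,\nu)]\,[1-p(\lambda,\mu+\nu)] . \label{second}
\end{align}
If $\nu(H_\alpha)=0$, then $U_\nu$ is $1$-dimensional and the first computation gives $p(\lambda,\mu+\nu)=p(\lambda,\mu)$. If $\lambda(H_\alpha)=0$, then the second gives $p(\lambda+\mu,\nu)=p(\mu,\nu)$. This proves the first claim.

The values of $\lambda(H_\alpha)$ are the multiples of some $\ell\in\{1,2\}$. Put $x_k:=p(k\ell,\ell)$. By \eqref{first}, every value of $p$ is a product of the $x_k$. Equations \eqref{first} and \eqref{second} give $1-x_{k+1}=(1-x_1)(1-x_kx_{k+1})$, that is,
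\[
x_{k+1}\,[1-(1-x_1)x_k]=x_1 .
\]
So if $x_1\neq0$, then it determines $p$. The two expressions in \eqref{p} are consistent with each other and satisfy \eqref{first} and \eqref{second}, with
\[
x_1=\tfrac12(1+\tanh\ell t_\alpha) .
\]
It remains to prove that
\begin{equation}
\label{x1}
2x_1-1=\ell a_\alpha d_\alpha\hbar+o(\hbar) .
\end{equation}

Choose a dominant weight of $G$ with $\lambda(H_\alpha)=\ell$. This is possible because we can add large multiples of the other fundamental weights. In $V_\lambda$, let $v_1$ have weight $\lambda-\alpha$, and put $f=u_{00}$, $e=u_{10}$, and $e'=u_{01}$.

The weight space $2\lambda-\alpha$ of $V_\lambda\boxtimes V_\lambda$ is $2$-dimensional. The top projection for $G$ has rank $1$ there and is $L_\alpha$-equivariant, so it agrees there with the top projection of $U_\lambda\boxtimes U_\lambda$. Apply Lemma~\ref{Top}, both to $\times_\hbar$ and to the pointwise product, for which $x_1=\frac12$. This gives
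\[
(e\times_\hbar f)(e'\times_\hbar f)-(f\times_\hbar e)(f\times_\hbar e')=2(2x_1-1)\,f^2ee' .
\]

That lemma also shows that $e\times_\hbar f$ and $f\times_\hbar e$ are multiples of $ef$, hence so is $\{e,f\}$. Likewise, $\{e',f\}$ is a multiple of $e'f$. Evaluating at $F_\alpha$ and $E_\alpha$ with \eqref{cobracket} identifies the multiples:
\[
i\{e,f\}=\lambda(z_\alpha^*)\,ef,\qquad i\{e',f\}=\lambda(z_\alpha)\,e'f .
\]
By Lemma~\ref{Tensor}, $2(2x_1-1)/\hbar$ therefore converges to $\lambda(z_\alpha+z_\alpha^*)=2\ell a_\alpha d_\alpha$. This is \eqref{x1}.
\end{proof}

\subsection{The obstruction}
\begin{thm}
\label{Obstruction}
Let $G$ be a compact connected Poisson-Lie group with a simple root $\alpha$ such that $a_\alpha\neq0$. If $\alpha$ has a neighbor in the Dynkin diagram, or if $b_\alpha=0$, then no strict deformation quantization of $G$ both is leaf-preserving and preserves the comultiplication.
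\end{thm}
\begin{proof}
Suppose that there is such a quantization.

\emph{First case:} Let $\beta$ be a neighbor of $\alpha$. Then $a_\beta=a_\alpha$, and $n:=-\beta(H_\alpha)$ and $m:=-\alpha(H_\beta)$ are positive. Choose dominant weights with
\[
\lambda(H_\alpha)=N>0,\qquad \mu(H_\beta)=M>0,\qquad \lambda(H_\beta)=\mu(H_\alpha)=0 .
\]

In any representation $Y$ of $G$, let $P_\alpha$ be the projection onto the $L_\alpha$-isotypic component with highest weight $\lambda+\mu-\beta$, and $P_\beta$ the projection onto the $L_\beta$-isotypic component with highest weight $\lambda+\mu-\alpha$. Let $\tau(Y)$ be the trace of $P_\alpha P_\beta$ on the weight space $\lambda+\mu-\alpha-\beta$. This depends only upon the isomorphism class of $Y$.

Let $v\in V_\lambda$ and $w\in V_\mu$ be highest weight vectors. Since $F_\beta v=0$ and $F_\alpha w=0$, this weight space of $V_\lambda\boxtimes V_\mu$ has the basis
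\[
\xi_1=F_\beta F_\alpha v\otimes w,\qquad \xi_2=F_\alpha v\otimes F_\beta w,\qquad \xi_3=v\otimes F_\alpha F_\beta w .
\]

For $L_\alpha$, the vectors $v$, $F_\beta F_\alpha v$, $w$, and $F_\beta w$ are highest weight vectors. Thus $\xi_2$ and $\xi_3$ lie in $U_\lambda\boxtimes U_{\mu-\beta}$, on which $P_\alpha$ is the top projection. The vector $\xi_1$ lies in the irreducible representation $U_{\lambda-\alpha-\beta}\boxtimes U_\mu$, on which $P_\alpha=0$. So the matrix of $P_\alpha$ involves only the indices $2$ and $3$, and its $(2,2)$ entry is $p_\alpha(N,n)$.

In the same way, the matrix of $P_\beta$ involves only the indices $1$ and $2$, and its $(2,2)$ entry is $1-p_\beta(m,M)$. Only the $(2,2)$ entries contribute to the trace. Repeating this with the factors reversed, we have
\begin{align*}
\tau(V_\lambda\boxtimes V_\mu)&=p_\alpha(N,n)\,[1-p_\beta(m,M)],\\
\tau(V_\mu\boxtimes V_\lambda)&=[1-p_\alpha(n,N)]\,p_\beta(M,m) .
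\end{align*}

By Lemma~\ref{Tensor}, both of these equal their value at $\hbar=0$, which is $\frac N{N+n}\cdot\frac M{M+m}$. Multiplying them and using \eqref{p} gives
\begin{align*}
1&=\left(\frac{(N+n)\sinh Nt_\alpha}{N\sinh(N+n)t_\alpha}\cdot\frac{(M+m)\sinh Mt_\beta}{M\sinh(M+m)t_\beta}\right)^2\\
&=1-\tfrac13\bigl[n(2N+n)d_\alpha^2+m(2M+m)d_\beta^2\bigr]a_\alpha^2\hbar^2+o(\hbar^2) .
\end{align*}
This is false for small $\hbar\neq0$.

\emph{Second case:} Let $b_\alpha=0$, and work in $\Pol(K_\alpha)$. Let $V$ be the $3$-dimensional representation, with its weight basis now labelled $v_+,v_0,v_-$. With $y:=g_{12}g_{21}$, four of its coefficients are
\[
f:=u_{++}=g_{11}^2,\qquad u_{+-}=g_{12}^2,\qquad u_{-+}=g_{21}^2,\qquad u_{00}=1+2y .
\]

On a leaf outside $T$, $\zeta:=g_{12}/g_{21}$ is constant by (L3), and $u_{+-}=\zeta y$ and $u_{-+}=\zeta^{-1}y$ there. The restriction of a product to a leaf depends only upon the restrictions of its factors. Hence, on each such leaf, and so by density on $K_\alpha$,
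\begin{align}
(u_{+-}\times_\hbar u_{+-})(u_{-+}\times_\hbar u_{-+})&=(y\times_\hbar y)^2, \label{leaf1}\\
(f\times_\hbar u_{+-})(f\times_\hbar u_{-+})&=(f\times_\hbar y)^2, \label{leaf2}\\
(u_{+-}\times_\hbar f)(u_{-+}\times_\hbar f)&=(y\times_\hbar f)^2 . \label{leaf3}
\end{align}

Let $P$ be the top projection of $V\boxtimes V$, and put $p:=p_\alpha(2,2)=P_{0+}$. I will compute the trace of $P$ on the weight space $0$. For the pointwise product, the diagonal entries there are $P_{+-}=P_{-+}=\frac16$ and $P_{00}=\frac23$.

Since $P_{--}=1$ for every $\hbar$, Lemma~\ref{Top} shows that the left side of \eqref{leaf1} has its classical value, $y^4$. As $\Pol(K_\alpha)$ is an integral domain, $y\times_\hbar y=\pm y^2$, and the sign is $+$ for small $\hbar$. Thus $u_{00}\times_\hbar u_{00}=u_{00}^2$. The component of this function in the $5$-dimensional representation is $P_{00}$ times the central diagonal coefficient of that representation, so $P_{00}=\frac23$.

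The weight of $v_+\otimes v_0$ occurs once in the $5$-dimensional constituent and once in the $3$-dimensional constituent. Let $\psi$ be the diagonal coefficient of the former at this weight. That of the latter is $f$. Then
\[
f\times_\hbar(1+2y)=(1-p)\psi+pf,\qquad\text{so}\qquad f\times_\hbar y=\tfrac12(1-p)(\psi-f) .
\]
Comparing with the pointwise product gives $f\times_\hbar y=2(1-p)fy$. Similarly, $y\times_\hbar f=2p\,fy$.

Now \eqref{leaf2}, \eqref{leaf3}, and Lemma~\ref{Top} give $P_{+-}=\frac23(1-p)^2$ and $P_{-+}=\frac23p^2$. Because $P$ has rank $1$ on this weight space,
\[
1=\tfrac23\bigl[(1-p)^2+1+p^2\bigr]=1+\tfrac13(2p-1)^2 .
\]
So $p=\frac12$. However, by Lemma~\ref{CG}, $2p-1=\tanh2t_\alpha$, which is not $0$ for small $\hbar\neq0$.
\end{proof}

\begin{remark}
In both cases the discrepancy is of order $\hbar^2$, although the definition of a quantization says nothing about that order. Associativity determines the relevant second order terms from the first order ones.
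\end{remark}

\begin{cor}
\label{Simple}
Let $G$ be a compact connected Poisson-Lie group that is simple or has no simple factor of rank $1$. There is a leaf-preserving strict deformation quantization of $G$ that preserves the comultiplication if and only if the Poisson structure is toral.
\end{cor}
\begin{proof}
Suppose that some $a_\alpha\neq0$. Either $\alpha$ has a neighbor, or $G$ is simple of rank $1$, in which case $\Wedge^2\tor=0$ and so $b=0$. Either way, Theorem~\ref{Obstruction} applies.

A toral structure is defined by the action of $T\times T$ on $G$. Rieffel's deformation along that action preserves the comultiplication and is leaf-preserving; see \cite{rie1} and the discussion of Definition~11 and Example~17 in \cite{rie2}.
\end{proof}

\section{Examples}
\label{Examples}
Here, $\times_\hbar$ is once again the product of Theorem~\ref{Flabby}.

\subsection{The group $\SU(2)$}
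Let $q=q_\alpha\neq1$. In Woronowicz's quantum $\SU(2)$, the two off-diagonal generators have norms $1$ and $\min(q,q^{-1})$. The map $\theta_{1/2}$ rescales them by reciprocal factors, and $\bar g_{12}=-g_{21}$, so
\[
\norm{g_{12}}_\hbar=\norm{g_{21}}_\hbar=\min(q,q^{-1})^{1/2}<1 .
\]

It follows that $1-g_{12}$ is invertible in $A_\hbar$, by a geometric series. The $n$'th term of that series is $g_{12}^n$, up to a phase, and $\norm{g_{12}^n}_{(0)}=1$. So the inverse is not a smooth function.

\begin{remark}
In particular, $\Ci(G)$ need not be closed under holomorphic functional calculus in $A_\hbar$. Theorem~\ref{Flabby} therefore does not answer Question~19 of \cite{rie2}, which asks for a smooth subalgebra with that property.
\end{remark}

\subsection{Flag manifolds}
Let $\Sigma$ be a set of simple roots, and let $L$ be the subgroup generated by $T$ and the $K_\alpha$ with $\alpha\in\Sigma$. The flag manifold $G/L$ inherits a Poisson structure, which is the Bruhat-Poisson structure \cite{l-w} when that of $G$ is the standard one.

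\begin{cor}
$G/L$ has a flabby strict deformation quantization for which the pullback by the action, $\Ci(G/L)\to\Ci(G)\mathbin{\hat\otimes}\Ci(G/L)$, is a ${}^*$-homomorphism for every $\hbar$.
\end{cor}
\begin{proof}
Call a vector in an $\hbar$-module \emph{invariant} if it has weight $0$ and is annihilated by $E_\alpha$ and $F_\alpha$ for $\alpha\in\Sigma$. The dimension of the space of invariant vectors in $V_\lambda^\hbar$ is determined by the weight multiplicities, so these spaces form a subbundle. They are respected by $T$ and $j_\hbar$. In Lemma~\ref{Identify}, trivialize this subbundle and its orthogonal complement separately.

With that choice, $\Pol\cap\Ci(G/L)$ is, for every $\hbar$, the span of the coefficients $x\mapsto\langle\xi,xv\rangle$ with $v$ invariant. By \eqref{coproduct}, a tensor product of invariant vectors is invariant, so this is a subalgebra. Its closure is $\Ci(G/L)$, and the quantization of Theorem~\ref{Flabby} restricts to it.
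\end{proof}

\subsection{A twisted product}
Let $G=\SU(2)\times S^1$, with $a_\alpha\neq0$ and $b\neq0$. Let $e^{i\varphi}$ be the coordinate on the circle. On $G\smallsetminus T$, we can use the coordinates $g_{11}$ (in the open unit disc), $\psi=\arg g_{21}$, and $\varphi$.

The bracket of functions on $\SU(2)$ is a nonzero multiple of the standard one. It is nondegenerate on the disc, and $\psi$ commutes with $g_{11}$. By \eqref{bracket}, the Hamiltonian vector field of $\varphi$ is a nonzero multiple of the generator of conjugation by the diagonal subgroup of $\SU(2)$. Thus $\{g_{11},\varphi\}=0$, and $\{\psi,\varphi\}$ is a nonzero constant.

So the leaves are the points of $T$ and the single dense open set $G\smallsetminus T$. By Theorem~\ref{Flabby}(3), the quantization constructed there is leaf-preserving. It is also flabby and preserves the comultiplication, even though the Poisson structure is not toral. This shows that the hypothesis on $G$ in Corollary~\ref{Simple} cannot be dropped.

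\appendix
\section{Compact Poisson-Lie Groups}
\label{Appendix}
The following extension of the classification in \cite{l-s} is probably known to experts. I include a proof because Theorem~\ref{Flabby} depends on it.

\begin{thm}
\label{Classification}
Every multiplicative Poisson bracket on a compact connected Lie group is given by \eqref{bracket} and \eqref{r}, for some maximal torus and set of positive roots.
\end{thm}
\begin{proof}
A multiplicative bivector is equivalent to a cocycle $G\to\Wedge^2\g$, and averaging over $G$ shows that this is a coboundary. So the bracket has the form \eqref{bracket} for some $r\in\Wedge^2\g$.

I use the following standard facts \cite{l-w,k-s}. The Jacobi identity means that the Schouten bracket $[\![r,r]\!]\in\Wedge^3\g$ is invariant. The transpose of $\delta(X):=[r,\Dh_0X]$ is a Lie bracket on $\g^*$. With the appropriate sign, contraction with $r$ is a map $R:\g^*\to\g$ such that $R[\xi,\eta]-[R\xi,R\eta]$ is a fixed multiple of the contraction of $[\![r,r]\!]$ with $\xi\wedge\eta$.

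I begin with two observations about an $r$ of the form \eqref{r}.

Firstly, $\g^*$ is solvable. Indeed, $\delta(\tor)=0$, and by \eqref{cobracket} and the cocycle identity, $\delta(E_\beta)$ is a sum of a term in $E_\beta\wedge\tor_\co$ and multiples of $E_\gamma\wedge E_{\gamma'}$ with $\gamma,\gamma'>0$ and $\gamma+\gamma'=\beta$. The same holds for the $F_\beta$. So the annihilator of $\tor$ is a nilpotent ideal with abelian quotient.

Secondly, if $\g$ is simple and $\mathfrak s\subset\g$ is an abelian subalgebra with $\delta(\mathfrak s)=0$, then the torus in \eqref{r} can be chosen so that $\mathfrak s\subseteq\tor$. If the $a_\beta$ are not $0$, then the component of $i\delta(E_\beta)$ in $E_\beta\wedge\tor_\co$ is $E_\beta\wedge z_\beta\neq0$. Since $\ker\delta$ is $T$-invariant, it equals $\tor$. If the $a_\beta$ are $0$, then $\mathfrak s$ normalizes the smallest subspace $\mathfrak c\subseteq\tor$ with $b\in\Wedge^2\mathfrak c$. In a compact Lie algebra this implies that $\mathfrak s$ centralizes $\mathfrak c$, so $\mathfrak s+\mathfrak c$ is tangent to a maximal torus.

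Now proceed by induction on the number of simple factors. There is nothing to prove if $\g$ is abelian. Otherwise, write $\g=\g_1\oplus\g_2$ as a sum of ideals, with $\g_1$ simple. The components of $r$ in $\Wedge^2\g_1$ and $\Wedge^2\g_2$ have invariant Schouten brackets. They have the form \eqref{r}, by \cite{l-s} and by induction respectively. Hence the subalgebras $\g_1^*,\g_2^*\subset\g^*$ are solvable.

Neither $\g_1$ nor $\Wedge^2\g_1$ contains a nonzero invariant, so
\[
[\![r,r]\!]\in\Wedge^3\g_1\oplus\Wedge^3\g_2 .
\]
The components $\g_1^*\to\g_2$ and $\g_2^*\to\g_1$ of $R$ are therefore Lie algebra homomorphisms. Their images are solvable subalgebras of compact Lie algebras, so they are abelian.

Let $\mathfrak s\subset\g_1$ be the image of the second homomorphism. The first is minus its transpose and vanishes on $[\g_1^*,\g_1^*]$. This means that the cobracket of $\g_1$ vanishes on $\mathfrak s$. By the second observation, we can choose the torus $\tor_1\subset\g_1$ to contain $\mathfrak s$, and then the mixed component of $r$ lies in $\tor_1\wedge\g_2$.

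Make this choice for each simple factor, and let $\tor$ be the sum of these tori and the center. Every component of $r$ outside the individual simple factors then lies in $\Wedge^2\tor$, so $r$ has the form \eqref{r}.
\end{proof}

\end{document}
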